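\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,mathtools,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Sm}{\mathbb{S}}
\newcommand{\hc}{\mathbb{H}^2_{\CC}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Min}{Min}

\title{On the limit sets of a family of spherical CR uniformizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $n\geq4$, let $\Gamma_n$ be the even subgroup of the complex hyperbolic
$(3,3,n)$-triangle group with an accidental parabolic. It uniformizes a cusped
hyperbolic $3$-manifold. We prove that its limit set contains every tame link,
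that it contains an $\RR$-circle if and only if $n=4$ or $n=6$, and that the
fundamental group of its complement is free of infinite rank. This strengthens
a theorem of Acosta on $\Gamma_6$ and decides his conjecture on the groups
$\Gamma_{3m}$: the topological assertions hold, and the assertion on
$\RR$-circles fails for every $m\geq3$.
\end{abstract}

\section{Introduction}

A spherical CR structure on a $3$-manifold is a geometric structure modeled on
the boundary $S^3$ of the complex hyperbolic plane $\hc$, with group
$\mathrm{PU}(2,1)$. It is a \emph{uniformization} if it is the quotient
$\Gamma\backslash\Omega$ of the set of discontinuity of a discrete group
$\Gamma$. The position of the limit set $\Lambda=S^3-\Omega$ in the sphere then
reflects the topology of the manifold. In the Fuchsian examples, the manifold
is a circle bundle and $\Lambda$ is an $\RR$-circle or a $\CC$-circle. For
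hyperbolic manifolds the picture is richer. Schwartz \cite{Sc} uniformized a
closed hyperbolic manifold by a group whose limit set is connected and contains
a dense countable union of $\RR$-circles.

This article concerns a family of cusped examples. For an integer $n\geq4$,
consider three complex reflections $I_1,I_2,I_3$ of order two such that $I_1I_2$
has order $n$, the products $I_1I_3$ and $I_2I_3$ have order $3$, and
$I_1I_3I_2I_3$ is unipotent. They are unique up to conjugation by an isometry
(see \cite[Section 2]{Al}), and Parker, Wang and Xie \cite{PWX} proved that
they generate a discrete group. Let $\Gamma_n$ be its even subgroup, with limit
set $\Lambda_n$ and set of discontinuity $\Omega_n$. The group $\Gamma_4$ is the
one with which Deraux and Falbel \cite{DF} uniformized the figure eight knot
complement. Acosta \cite{Ac19} showed that every $\Gamma_n$ uniformizes a Dehn
surgery on one cusp of the Whitehead link complement, and he later proved the
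following.

\begin{thm}[Acosta \cite{Ac22}]\label{thm:acosta}
The set $\Lambda_6$ is connected, has a dense subset that is a countable union
of $\RR$-circles, and contains a three-component Hopf link. The group
$\pi_1(\Omega_6)$ is not finitely generated.
\end{thm}

In the introduction of the 2019 version of \cite{Ac22}, he conjectured that the
same holds for $\Gamma_{3m}$, for all $m\geq2$. We determine what becomes of
each assertion for every $n$. Call \emph{cusp points} the fixed points of the
conjugates of $I_1I_3I_2I_3$ in $\Gamma_n$.

\begin{thm}\label{thm:main}
Let $n\geq4$ be an integer.
\begin{itemize}
\item The set $\Lambda_n$ is connected and locally connected. It contains an
$\RR$-circle if and only if $n\in\{4,6\}$. In these two cases, it contains
exactly two $\RR$-circles through each cusp point, it contains no others, and
their union is dense in $\Lambda_n$.
\item The set $\Lambda_n$ contains every tame link. More precisely, if
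$L\subset S^3$ is a tame link and $\mathcal U$ is an open set meeting
$\Lambda_n$, then an orientation-preserving homeomorphism of $S^3$ carries $L$
into $\Lambda_n\cap\mathcal U$.
\item The set $\Omega_n$ is connected, and $\pi_1(\Omega_n)$ is a free group of
infinite rank.
\end{itemize}
\end{thm}

Thus the conjecture is false for every $m\geq3$ as far as $\RR$-circles are
concerned, while its other assertions hold in a stronger form for all $n\geq4$.
We do not treat the limiting group $n=\infty$ of Parker and Will \cite{PW}.

The proof of Theorem \ref{thm:acosta} rests on an $\RR$-circle, so we need
another approach. Our tool is the \emph{crown} of Falbel, Guilloux and Will
\cite{FGW}, made of a circle and infinitely many arcs. They proposed that the
manifold at infinity of a group such as $\Gamma_n$ is described by the
complement of a crown; for $n=4$, see also Ma and Xie \cite{MX}. We prove the
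form of this picture that we need: $\Lambda_n$ is obtained from a crown by
collapsing its arcs. We then build links in the crown from arc presentations,
which were used in \cite{BENV} to place knots in the Menger sponge, and we move
them to $\Lambda_n$ by Bing's shrinking method.

\paragraph{Outline of the article}
Section \ref{sec:background} fixes notation and introduces the crown. In
Section \ref{sec:unif}, we give coordinates for $\Gamma_n$, prove that
$\Lambda_n$ is connected, and relate it to the crown. In Section
\ref{sec:circles}, we classify the $\RR$-circles in $\Lambda_n$. In Section
\ref{sec:links}, we construct the links and compute $\pi_1(\Omega_n)$.

\section{Geometric background}\label{sec:background}

From now on, we fix $n\geq4$, set $\theta=\pi/n$, and drop the index $n$ from
$\Gamma_n$, $\Lambda_n$ and $\Omega_n$.

\subsection{The complex hyperbolic plane}

We refer to \cite{Go}. Endow $\CC^3$ with the product
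$\langle y,y'\rangle=\bar y_1y_1'+\bar y_2y_2'-\bar y_3y_3'$. Then $\hc\cup S^3$
is the closed unit ball of $\CC^2$. We identify a point $(z_1,z_2)$ of this ball
with its lift $(z_1,z_2,1)$. For $y\in\CC^3$, we write $[y]$ for its projective
class and $\hat y=(y_1,y_2)$. An \emph{$\RR$-circle} is the boundary of a totally
geodesic real plane.

In the \emph{Siegel model}, $\hc=\{(\omega,z)\in\CC^2\mid\Im\omega>|z|^2\}$, and
boundary points other than $\infty$ have coordinates $(z,t)\in\CC\times\RR$,
where $t=\Re\omega$. The complex lines through $\infty$ are the level sets of
$z$. The $\RR$-circles through $\infty$ are the affine lines of $\CC\times\RR$
along which $dt=-2\Im(\bar z\,dz)$. For $s\in\RR-\{0\}$, the map
$T_s(\omega,z)=(\omega+2isz+is^2,z+s)$ is a unipotent isometry.

\subsection{A triangulation and its axes}

Let $\DD\subset\CC$ be the Klein model of the real hyperbolic plane. Tile it by
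equilateral triangles with angles $\theta$, colored alternately black and white.
We place a vertex $o$ at the origin, with neighbors $v_k$ in the directions
$k\theta$, for $k\in\ZZ/2n\ZZ$. We write $|j-k|$ for the cyclic distance in
$\ZZ/2n\ZZ$. The symmetry group of the uncolored triangulation is
\[
W=\langle r_1,r_2,r_3\mid r_1^2,\ r_2^2,\ r_3^2,\ (r_1r_2)^{2n},\
(r_2r_3)^3,\ (r_1r_3)^2\rangle .
\]
Here $r_1v_k=v_{-k}$, $r_2v_k=v_{1-k}$, and $r_3$ is the reflection exchanging
$o$ and $v_0$. Among these generators, only $r_1$ exchanges the colors.

An \emph{axis} is a geodesic through the midpoints of two sides of a triangle.
It is invariant under the half-turns about these midpoints. Hence it crosses a
\emph{strip} of triangles $s_js_{j+1}s_{j+2}$, $j\in\ZZ$, and $W$ contains a
glide reflection $s_j\mapsto s_{j+1}$. The group $W$ is transitive on axes. Let
$\ell_k$ be the axis crossing $ov_k$ and $ov_{k+1}$. Its strip has
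$v_{k-1},v_k,o,v_{k+1},v_{k+2}$ as consecutive vertices.

The axes form a locally finite family, and distinct axes have no common end.
They cut $\DD$ into \emph{medial triangles}, one in each triangle, and $2n$-gons,
one around each vertex. We orient each axis so that the adjacent black medial
triangles are on its left and the white ones on its right.

\begin{lemma}\label{lem:axes}
\begin{enumerate}
\item Where two axes cross, the sectors occupied by medial triangles are the
two sectors bounded by one incoming and one outgoing ray.
\item Three pairwise crossing axes bound a medial triangle.
\item A geodesic ray not contained in an axis crosses infinitely many axes from
left to right, and infinitely many from right to left.
\end{enumerate}
\end{lemma}
\begin{proof}
The sides of a medial triangle are cyclically oriented, which gives (1). Let
$\alpha<\pi/3$ be the angle of a medial triangle. A triangle bounded by axes has
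angles in $\{\alpha,\pi-\alpha\}$ with sum less than $\pi$. So it is congruent to
a medial triangle and shares a corner with one, which gives (2). For (3), assign
$1$, $-1$ and $0$ to the black medial triangles, the white ones and the
$2n$-gons. This bounded function increases by $1$ when an axis is crossed from
right to left, and the ray crosses infinitely many axes.
\end{proof}

\subsection{The crown}

Let $\Sm=\{(\xi,\eta)\in\CC^2\mid|\xi|^2+|\eta|^2=1\}$ be a second copy of the
$3$-sphere. We view a point with $\eta\neq0$ as the tangent direction
$\psi=\arg\eta$ at $\xi\in\DD$. Thus $\Sm$ is the union of the unit tangent
bundle $\mathrm{UT}\DD=\DD\times S^1$ and the circle $\partial\DD$. It is an open
book with binding $\partial\DD$, whose pages are the level sets of $\psi$.

The tangent directions of an oriented axis $\ell$, together with its two ends,
form an arc in a page. We call it the \emph{chord} of $\ell$. Chords are
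pairwise disjoint, and for each $\varepsilon>0$ only finitely many have diameter
at least $\varepsilon$. The \emph{crown} $\mathcal C\subset\Sm$ is the union of
the binding and all the chords.

\section{The uniformizations}\label{sec:unif}

\subsection{The groups}

We realize the triangulation in $\hc$ by real triangles, in the spirit of Will's
bending construction \cite{Wi}. Set
\[
c=\frac{3}{4\sin^2\theta}\geq\frac32,\qquad
\beta=\arccos\frac{c+3}{4c},\qquad \zeta=e^{i\beta},\qquad
\nu=\frac{1+2\zeta}{3}.
\]
Since $(c+1)^2-c^2/\cos^2\theta=(c-1)(5c+3)/(4c-3)>0$, we can define $a>b>0$ by
\begin{equation}\label{eq:ab}
(a\pm b)^2=(c-1)\Bigl(c+1\pm\frac{c}{\cos\theta}\Bigr).
\end{equation}
Then $(a-b)^2<c-1$, and
\[
a^2+b^2=c^2-1,\qquad 2ab\cos\theta=c(c-1),\qquad
(a^2-b^2)\sin2\theta=2(c-1)\sin\beta .
\]
Let $p=(0,0,1)$. Let $q_k=(ae^{ik\theta},be^{-ik\theta},c)$ for $k$ even, and
$q_k=(be^{ik\theta},ae^{-ik\theta},c)$ for $k$ odd. These vectors have square
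norm $-1$, and
\begin{equation}\label{eq:products}
\langle p,q_k\rangle=\langle q_k,q_{k+1}\rangle=-c,\qquad
\langle q_2,q_0\rangle=-c-2(c-1)\zeta,\qquad
\langle q_k,q_{k+3}\rangle=3-4c .
\end{equation}

Let $r_1$ act on $\CC^3$ by complex conjugation, $r_2$ by
$y\mapsto(e^{i\theta}y_2,e^{-i\theta}y_1,y_3)$, and $r_3$ by the unitary
reflection in the real vector $p-q_0$. Then $r_1q_k=q_{-k}$ and
$r_2q_k=q_{1-k}$, while $r_3$ exchanges $p$ and $q_0$ and fixes $q_{\pm1}$. The
relations of $W$ follow, and an element of $W$ acts linearly exactly when it
preserves the colors. We obtain an equivariant family of vectors $p_v$, indexed
by the vertices, with $p_o=p$ and $p_{v_k}=q_k$. For $y\in\CC^3$, put
\[
w_y(v)=-\langle y,p_v\rangle,\qquad f_y(v)=|w_y(v)|^2 .
\]
We abbreviate $w_y(v_k)$ and $f_y(v_k)$ to $w_k$ and $f_k$. If $y$ is a point of
the closed ball, then $w_y(o)=1$ and $\Re w_k>0$. A vector $y$ is determined by
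the values $w,w',w''$ of $w_y$ on a triangle, and inverting the Gram matrix
gives
\begin{equation}\label{eq:gram}
(c-1)\langle y,y\rangle=|w|^2+|w'|^2+|w''|^2-\frac{c}{2c+1}|w+w'+w''|^2 .
\end{equation}

Let $x=(q_{-1}+q_2-2p)/(2c-2)$. By \eqref{eq:products} and the equality $r_2x=x$,
this is a point of $S^3$, and $w_x$ takes the values $1,\zeta,1,\zeta,1$ at
$v_{-1},v_0,o,v_1,v_2$. It follows that the glide reflection along $\ell_0$,
which is antilinear, fixes the point $x$, and that $f_x=1$ on all the vertices
of the strip. By equivariance, each axis $\ell$ gets a point $x_\ell\in S^3$,
with $x_{\ell_0}=x$. We also have
\begin{equation}\label{eq:relation}
\nu q_2+\bar\nu q_0=p+q_1,
\end{equation}
because both sides have the same products with the basis $p,q_1,x$.

Put $I_1=r_2$, $I_2=r_1r_2r_1$ and $I_3=r_3$. Their pairwise products have the
required orders. The distinct complex reflections $I_1$ and $I_3I_2I_3$ both fix
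$x$, so their product is unipotent. Hence $\Gamma$ is the image of the subgroup
of $W$ that preserves the colors and the orientation of $\DD$, and the cusp
points are the $x_\ell$. This subgroup acts faithfully \cite{PWX}, and we
identify it with $\Gamma$. It preserves the orientations of the axes and acts
simply transitively on the edges.

\subsection{The Dirichlet domain}

The Dirichlet domain centered at $p$ is described in \cite{PWX} and \cite{Ac19}.
We derive what we need about it from a convexity property of $f_y$, which also
controls the limit set. In this subsection, $y$ is a point of the closed ball.

\begin{lemma}\label{lem:ineq}
\begin{enumerate}
\item We have $f_{k-1}+f_{k+1}\geq1+f_k$. If $f_{k-1}=f_k=f_{k+1}=1$, then $y$ is
$x_{\ell_{k-1}}$ or $x_{\ell_k}$.
\item If $|j-k|\geq3$, then $f_j+f_k\geq2$. If equality holds, then $|j-k|=3$ and
$y$ is a cusp point.
\end{enumerate}
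\end{lemma}
\begin{proof}
(1) By symmetry, let $k=1$. We have $1+\nu=2\zeta\bar\nu$ and
$|\nu|^2=(2c+1)/(3c)$. So \eqref{eq:relation} gives
$1+w_1+w_2=\bar\nu(2\zeta w_2+w_0)$, and \eqref{eq:gram} becomes
\[
f_0+f_2-1-f_1=\tfrac23|w_0-\zeta w_2|^2-(c-1)\langle y,y\rangle\geq0 .
\]
If $f_0=f_1=f_2=1$, then $w_0=\zeta w_2$ and $1+w_1=(1+\zeta)w_2$. Thus
$\{1,w_1\}=\{w_2,\zeta w_2\}$. So $y$ is $x$ or its image under the reflection
exchanging $o$ and $v_1$.

(2) Let $d=|j-k|$. We claim that $|\hat q_j+\hat q_k|\leq2c-2$, with equality only
for $d=3$. This amounts to bounding the real scalar product of $\hat q_j$ and
$\hat q_k$ by $(c-1)(c-3)$. For $d$ odd, that product is $2ab\cos d\theta$, and
$2ab\cos3\theta=(c-1)(c-3)$. For $d$ even, it is $(c^2-1)\cos d\theta$, and
\[
c-3-(c+1)\cos4\theta=2+\frac{3}{2c}-\frac{9}{2c^2}>0 .
\]
This proves the claim. Hence $\Re(w_j+w_k)\geq2$, with equality only if $d=3$ and
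$\hat y=(\hat q_j+\hat q_k)/(2c-2)$. We conclude with $|w|^2\geq2\Re w-1$.
\end{proof}

\begin{lemma}\label{lem:convex}
Any two vertices are joined by a shortest edge path along which $f_y$ is convex.
\end{lemma}
\begin{proof}
Among the shortest paths, choose one minimizing the sum of the values of $f_y$.
By symmetry, it suffices to consider three consecutive vertices $v_j,o,v_k$. If
$|j-k|\geq3$, apply Lemma \ref{lem:ineq}(2). Otherwise they are
$v_{i-1},o,v_{i+1}$. Replacing $o$ by $v_i$ gives another shortest path, so
$f_i\geq1$, and Lemma \ref{lem:ineq}(1) applies.
\end{proof}

Taking $y=p$, we get $f_p(v)\geq1+(c^2-1)N$ when $v$ is at distance $N$ from $o$
in the graph. So the points $[p_v]$ leave every compact subset of $\hc$.

Let $\Min(y)$ be the set, possibly empty, of vertices where $f_y$ attains its
infimum. By Lemma \ref{lem:convex}, it contains every local minimum, and any two
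of its vertices are joined by a shortest path inside it. The set
$X_v=\{y\in S^3\mid v\in\Min(y)\}$ is the ideal part of the Dirichlet domain
centered at $[p_v]$.

\begin{lemma}\label{lem:min}
The set $\Min(x_\ell)$ consists of the vertices of the strip of $\ell$. If $y$ is
not a cusp point, then $\Min(y)$ is empty or spans a vertex, an edge or a
triangle.
\end{lemma}
\begin{proof}
Every index $k\notin\{-1,0,1,2\}$ is at distance at least $4$ from one of these
four indices. So $f_x(v_k)>1$ by Lemma \ref{lem:ineq}(2). The same argument
applies at each vertex of the strip, which gives the first assertion. If
$\Min(y)$ has two non-adjacent vertices, it contains a shortest path of length
two. Then $y$ is a cusp point, by the equality cases of Lemma \ref{lem:ineq}.
\end{proof}

\subsection{The limit set is connected}

We now construct a boundary map of the kind introduced by Floyd \cite{Fl}.

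\begin{prop}\label{prop:boundary}
There is a continuous $W$-equivariant surjection $\phi:\partial\DD\to\Lambda$
with the following properties.
\begin{enumerate}
\item If vertices $u_j$ converge to $\xi\in\partial\DD$ and $u_j\in\Min(y_j)$,
then $y_j\to\phi(\xi)$.
\item Two distinct points have the same image if and only if they are the ends
of an axis $\ell$. This image is $x_\ell$.
\item We have $S^3=\Lambda\cup\bigcup_vX_v$, and $\Lambda\cap X_v$ consists of
cusp points.
\end{enumerate}
\end{prop}
\begin{proof}
Shortest edge paths stay uniformly close to geodesics of $\DD$. Let $u_j$ and
$y_j$ be as in (1), let $y$ be a limit point of $(y_j)$, and let $v$ be any
vertex. By Lemma \ref{lem:convex}, $f_{y_j}$ is non-increasing along a shortest
path from $v$ to $u_j$. In the limit,
\begin{equation}\label{eq:ray}
f_y\text{ is non-increasing along a geodesic edge ray from $v$ to $\xi$.}
\end{equation}
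Along this ray, $\langle y,p_u\rangle$ is bounded and $[p_u]$ leaves every compact
set, so $[p_u]\to y$. Two rays to $\xi$ stay at bounded distance, so $y$ depends
only on $\xi$. This defines $\phi$ and proves (1). Taking $y_j=[p_{u_j}]$, we see
that $\phi$ is a continuous extension of $v\mapsto[p_v]$. Hence it is equivariant
and its image is $\Lambda$. By (1), both ends of $\ell$ are sent to $x_\ell$.

Suppose that $y=\phi(\xi)$ and $\Min(y)\neq\emptyset$. By \eqref{eq:ray},
$\Min(y)$ contains a ray to $\xi$. By Lemma \ref{lem:min}, $y=x_\ell$ for an axis
$\ell$ ending at $\xi$. On the other hand, if $\Min(y)$ is empty, then $f_y$ is
bounded on an infinite set of vertices, so $y\in\Lambda$. This proves (3).

Finally, let $y=\phi(\xi)=\phi(\xi')$ with $\xi\neq\xi'$. By \eqref{eq:ray}, there
are vertices $u_j\to\xi$ and $u_j'\to\xi'$ at which $f_y$ tends to its infimum.
The paths from $u_j$ to $u_j'$ given by Lemma \ref{lem:convex} all meet a fixed
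finite set. So the infimum is attained, and (2) follows from the previous
paragraph.
\end{proof}

\begin{cor}\label{cor:connected}
The set $\Lambda$ is connected and locally connected. Every connected subset of
$\Lambda$ with more than one point contains a cusp point.
\end{cor}
\begin{proof}
The set $\Lambda$ is a continuous image of a circle. The ends of the axes are
dense in $\partial\DD$, and $\phi$ maps their totally disconnected complement
homeomorphically onto the complement of the cusp points in $\Lambda$.
\end{proof}

\subsection{The limit set is a pinched crown}

To see how $\Lambda$ sits in $S^3$, we study
$X_o=\{y\in S^3\mid f_k\geq1\text{ for all }k\}$. Let $K\subset S^3$ be the great
circle $z_1=\bar z_2$, and let $\psi'=\arg(z_1-\bar z_2)$ on $S^3-K$. The symmetry
$r_2r_1$ shifts the indices $k$ by one and adds a constant to $\psi'$.

\begin{lemma}\label{lem:core}
The circle $K$ is contained in $S^3-X_o$ and is not null-homotopic there.
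Moreover, some point of $S^3$ satisfies $f_k>1$ for all $k$.
\end{lemma}
\begin{proof}
Parametrize $K$ by $(e^{it},e^{-it})/\sqrt2$. For $|t|\leq\theta/2$, equation
\eqref{eq:ab} gives
\[
(c-\Re w_0)^2=\tfrac12(a+b)^2\cos^2t\geq c(c-1)\geq(c-\tfrac23)^2,\qquad
(\Im w_0)^2=\tfrac12(a-b)^2\sin^2t<\tfrac38 .
\]
Hence $f_0<\frac49+\frac38<1$. By symmetry, $f_k<1$ when
$|t-k\theta|\leq\theta/2$. By Lemma \ref{lem:ineq}(2), at any point the indices
with $f_k<1$ are at mutual distance at most $2$. So
$\sum_k\max(0,1-f_k)e^{ik\theta}$ does not vanish on $S^3-X_o$. On $K$, its
argument is within $5\theta/2<\pi$ of $t$, so it has degree one. Finally, at
$(1,-1)/\sqrt2$ we have $\Re w_k\geq c-(a-b)/\sqrt2>1$.
\end{proof}

For an edge $e$, let $F_e$ be the intersection of the two sets $X_v$ with
$v\in e$. For a triangle $\tau$, let $G_\tau$ be the intersection of the three
sets $X_v$ with $v\in\tau$. It contains three cusp points, those of the axes
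crossing $\tau$.

\begin{lemma}\label{lem:face}
Each $G_\tau$ is a circle. Let $e=ov_k$, with adjacent triangles $\tau_\pm$. The
points $x_{\ell_{k-1}}$ and $x_{\ell_k}$ cut $G_{\tau_\pm}$ into a \emph{long} arc,
which contains the third cusp point, and a \emph{short} arc. The face $F_e$ is the
union of two closed disks meeting at these two points: a \emph{narrow} disk
bounded by the short arcs and a \emph{wide} disk bounded by the long arcs. Along
a path from $x_{\ell_{k-1}}$ to $x_{\ell_k}$, the variation of $\psi'$ is
$\theta-\pi$ in the narrow disk and $\theta+\pi$ in the wide disk.
\end{lemma}
\begin{proof}
Let $k=0$, and let $\Sigma=\{f_0=1\}\subset S^3$. This spinal sphere is a
$2$-sphere, on which the level sets of $h=\arg w_0$ are parallel circles and two
poles. By Lemma \ref{lem:ineq}, on $\Sigma$ we have $f_1+f_{-1}\geq2$,
$f_{\pm2}\geq f_{\pm1}$, and $f_j\geq1$ for $|j|\geq3$. Hence $F_e$ is the
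complement in $\Sigma$ of the two disjoint open sets $O_\pm=\{f_{\pm1}<1\}$, and
$G_{\tau_\pm}$ is $G_\pm=\Sigma\cap\{f_{\pm1}=1\}$. Moreover,
$G_+\cap G_-=\{x,\bar x\}$, where $\bar x=x_{\ell_{-1}}$.

\emph{The circles.} Put $h'=\arg w_1$. By \eqref{eq:gram}, $G_+$ is the curve
\[
\cos h+\cos h'+\cos(h-h')=1+2\cos\beta
\]
in the square $|h|,|h'|\leq\pi/2$. The left side decreases strictly along rays
from the origin, from $3$ to at most $\sqrt2<1+2\cos\beta$. So $G_+$ is a
star-shaped Jordan curve. Its cusp points are $x=(\beta,\beta)$,
$\bar x=(-\beta,0)$ and $(0,-\beta)$. The only other points with $|h|=\beta$ are
$(\beta,0)$ and $(-\beta,-\beta)$, which lie on the long arc. Thus $|h|\leq\beta$
on the short arc of $G_+$, and also on that of $G_-=r_1G_+$. Since
$(\beta,\beta/2)$ lies inside the curve, $h>\beta$ somewhere on the long arc of
$G_+$.

By \eqref{eq:gram}, $\Sigma$ has a point with $w_0=1$ and $0<w_1<1$, so $O_+$ is
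not empty. Since it misses $G_-$, it is one of the two disks bounded by $G_+$.
Likewise $O_-$ is a disk bounded by $G_-$. Hence $F_e$ consists of two closed
disks, each bounded by an arc of $G_+$ and an arc of $G_-$.

\emph{The disks.} Let $M\subset S^3$ be the fixed set of $r_1r_3$. On $M$ we have
$f_0=1$ and $f_1=f_{-1}$. So $M\subset F_e$, and $M$ meets $G_\pm$ exactly at $x$
and $\bar x$. With $m=(b,-a,0)$, the set $M$ is the ellipse of points $[y]$ with
\[
y=(1+it)p+(1-it)q_0+\varrho m,\qquad 2(c-1)t^2+(c^2-1)\varrho^2=2(c+1),\qquad
t,\varrho\in\RR .
\]
On it, $\tan(h/2)=-t(c-1)/(c+1)$, and $r_1$ acts by $t\mapsto-t$. In particular,
$r_1$ fixes an interior point of one of the two disks, so it preserves both.
Since it exchanges the two short arcs, these bound the same disk.

We have $\Re\langle m,q_{-1}+q_2\rangle=(b^2-a^2)\cos\theta<0$, so $\varrho<0$ at
$x$ and $\bar x$. These points cut $M$ into two arcs $M_\pm$, containing the
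points $t=0$, $\varrho=\pm\sqrt{2/(c-1)}$. The arc $M_+$ contains the extreme
values of $t$, so it meets the cap $\{h>\beta\}$. This cap is connected, misses
the short arcs and meets a long arc. So it misses the narrow disk, and $M_+$ lies
in the wide disk.

\emph{The variation of $\psi'$.} On $M$, we compute
\[
|y_3|^2\Im(z_1-\bar z_2)=-t\bigl(2(a+b)+\varrho(a-b)(c-1)\bigr).
\]
The last factor is positive, because $|\varrho|(a-b)<\sqrt2$ and $a+b>c-1$. At
$t=0$, the number $(c+1)(z_1-\bar z_2)=a-b+\varrho(a+b)$ has the sign of
$\varrho$. At $x$, the number $z_1-\bar z_2$ is a positive multiple of
$e^{2i\theta}-e^{-i\theta}$, so $\psi'(x)=-\psi'(\bar x)=(\pi+\theta)/2$. Hence
$\psi'$ varies by $\theta\pm\pi$ along $M_\pm$. Since $\psi'$ is defined on both
disks by Lemma \ref{lem:core}, the arcs $M_\pm$ lie in different disks, and the
lemma follows.
\end{proof}

\begin{prop}\label{prop:crown}
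The map $\phi$ extends to a continuous $\Gamma$-equivariant surjection
$\Phi:\Sm\to S^3$ whose fibers are the chords and single points. Moreover,
$\Phi^{-1}(\Lambda)=\mathcal C$.
\end{prop}
\begin{proof}
We first adjust the projection $\mathrm{UT}\DD\to\DD$. Center the Klein model at
a triangle $\tau$. The three chords crossing $\tau\times S^1$ lie at three
distinct levels. Near each level, apply a level-preserving homeomorphism, fixed
over $\partial\tau$, that moves the chord to the broken line through the center of
$\tau$. Do this $\Gamma$-equivariantly and compose with the projection. We obtain
an equivariant circle bundle $\Pi:\mathrm{UT}\DD\to\DD$, unchanged over the edges,
which maps each open chord homeomorphically onto a path of the dual graph. We
define $\Phi$ over the cells of the dual tiling, sending the chord of $\ell$ to
$x_\ell$.

The fiber over the center of $\tau$ meets three chords. The stabilizer of $\tau$
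permutes them cyclically, as it does the cusp points of $G_\tau$. So we can map
this fiber to $G_\tau$ by an equivariant homeomorphism.

The annulus over the edge dual to $e$ is cut by two chords into two rectangles.
One of them, which we call narrow, contains the arc of angle less than $\pi$
between the two chords over the midpoint of $e$. As medial triangles are
cyclically oriented, the third chord at each end of the annulus meets the other
rectangle, which we call wide. We can therefore map the rectangles to the
narrow and wide disks of $F_e$, collapsing only their sides on the chords. We
extend this by equivariance.

Let $Q$ be the dual polygon around $o$. The chords of the $\ell_k$ meet the solid
torus $\Pi^{-1}(Q)$ in $2n$ disjoint arcs of its boundary. Collapsing each of them
gives a solid torus $V$. By Lemma \ref{lem:min}, $\Phi$ induces a homeomorphism
from $\partial V$ onto $\mathcal T=\bigcup_kF_{ov_k}$. This torus is
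semi-algebraic, hence tame. The two components of its complement are the nonempty
open sets $\{\min_kf_k<1\}$ and $\{\min_kf_k>1\}$, so $X_o$ is a compact manifold
bounded by $\mathcal T$. If $X_o$ were not a solid torus, the other side would be
a knotted solid torus, by Alexander's theorem. By Lemma \ref{lem:core}, the unknot
$K$ would then be a satellite of a nontrivial knot, which is impossible
\cite[Chapter 4]{Ro}. So $X_o$ is a solid torus.

Next we compare meridians. The function $\psi$ is constant on chords, so it
descends to $V$. The directions of $\ell_{k-1}$ and $\ell_k$ differ by
$\theta+\pi$. So $\psi$ varies by $\theta-\pi$ across a narrow rectangle and by
$\theta+\pi$ across a wide one. Loops made of such crossings generate
$H_1(\partial V)$. By Lemma \ref{lem:face}, $\psi$ and $\psi'\circ\Phi$ define the
same nonzero class in $H^1(\partial V)$. As $\psi$ extends to $V$ and $\psi'$ to
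$X_o$, the map $\Phi$ sends a meridian of $V$ to a meridian of $X_o$.

The stabilizer of $o$ in $\Gamma$ is generated by
$\operatorname{diag}(e^{2i\theta},e^{-2i\theta},1)$ and acts freely on $V$ and on
$X_o$. The quotients are orientable and irreducible, with compressible torus
boundary, so they are solid tori. The induced homeomorphism of their boundaries
preserves meridians, so it extends. Lifting it gives an equivariant
homeomorphism $V\to X_o$.

This defines $\Phi$ on $\mathrm{UT}\DD$. Continuity along the binding is
Proposition \ref{prop:boundary}(1). The other assertions follow from Lemma
\ref{lem:min} and Proposition \ref{prop:boundary}(2) and (3).
\end{proof}

\section{\texorpdfstring{$\RR$}{R}-circles in the limit set}\label{sec:circles}

By Corollary \ref{cor:connected}, every $\RR$-circle in $\Lambda$ passes through a
cusp point, so it is enough to find those through $x$. We show that they meet the
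mirror of a complex reflection, and then we compute the limit points on that
mirror.

\subsection{Reduction to a \texorpdfstring{$\CC$}{C}-circle}

Let $g$ be the glide reflection along $\ell_0$ with $go=v_1$. Let $I=r_2$ and
$I'=gIg^{-1}$, so that $I'I=g^2$. The mirror $\mathcal L$ of $I$ contains $p$,
$[q_0+q_1]$ and $x$. Choose Siegel coordinates in which $x=\infty$, $p=(i,0)$, and
the mirror of $I'$ is $\{z=d\}$ with $d>0$. Then $\mathcal L=\{z=0\}$, and on this
line
\[
\omega([y])=i\Bigl(2\frac{\langle p,y\rangle}{\langle x,y\rangle}-1\Bigr).
\]
In particular, $[q_0+q_1]$ has coordinate $\omega_1=i(2c\bar\zeta-1)$. Its real
part is $2P$, where $P=c\sin\beta$.

We have $g^2=T_{2d}$. The antiholomorphic map $g$ sends $\{z=0\}$ to $\{z=d\}$,
and the latter to $\{z=2d\}$. Hence $g(\omega,z)=T_d(t_0-\bar\omega,\bar z)$ for
some real $t_0$. The points $[q_1]=gp$, $[q_0]=I[q_1]$ and $[q_0+q_1]$ have the
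same coordinate $\omega$, so $t_0=2P$. We replace $t$ by the coordinate
\[
u=1-t/P .
\]
Then $g$ changes $u$ to $-u$ on the plane $\Im z=0$. Let $E\subset\RR$ be the set
of values of $u$ on $(\Lambda\cap\partial\mathcal L)-\{x\}$.

\begin{lemma}\label{lem:line}
Every $\RR$-circle in $\Lambda$ through $x$ is a line $\{\Im z=0,\ u=u_0\}$ with
$u_0\in E\cap(-E)$.
\end{lemma}
\begin{proof}
The element $g^2$ acts cocompactly on the complement in $\partial\DD$ of the ends
of $\ell_0$, hence on $\Lambda-\{x\}$. So the $T_{2d}$-invariant functions $\Im z$
and $t+2\Re z\Im z$ are bounded on $\Lambda-\{x\}$. Along our line, $\Im z$ is
therefore constant, and $dt=2\Im z\,d(\Re z)$. The second function has slope
$4\Im z$, so $\Im z=0$ and $u$ is constant. The line and its image under $g$ both
meet $\partial\mathcal L$, at $u_0$ and $-u_0$.
\end{proof}

\subsection{The limit points on the mirror}

Let $\sigma\in W$ be the reflection in the edge $v_0v_1$, and let
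$\sigma'=(r_2r_1)^n$ be the half-turn about $o$. Both commute with $I$, so they
preserve $\mathcal L$. Set
\[
\mu=\frac{7c-3}{9(c-1)},\quad
\kappa=\frac1{P^2}=\frac{16}{3(c-1)(5c+3)},\quad
\rho=\frac{8c^3\kappa}{27(c-1)},\quad
\delta=\frac{3\kappa}{4}\Bigl(1-\frac{1}{4(1+\cos\theta)^2}\Bigr).
\]

\begin{lemma}\label{lem:mirror}
The set $E\cup\{\infty\}$ is the closure of the orbit of $\infty$ under
$\langle\sigma,\sigma'\rangle$, and
\[
\sigma(u)=-\mu+\frac{\rho}{u+\mu},\qquad
\sigma'(u)=
\begin{dcases}
1+\frac{\kappa}{1-u}&\text{if $n$ is even,}\\
1+\frac{\delta(1-u)-\kappa}{1+\delta-u}&\text{if $n$ is odd.}
\end{dcases}
\]
\end{lemma}
\begin{proof}
By Proposition \ref{prop:boundary}(2), $I$ fixes $\phi(\xi)$ exactly when $\xi$ is
an end of the wall of $I$ in $\DD$, or of an axis perpendicular to this wall. The
altitude from $o$ to $v_0v_1$ is a fundamental segment for
$\langle\sigma,\sigma'\rangle$ on the wall, and $\ell_0$ is the only axis
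perpendicular to it. The translates of $\ell_0$ accumulate at both ends of the
wall. This proves the first assertion.

The antiholomorphic involution $\sigma$ fixes $\omega_1$. So it acts on
$\mathcal L$ as the inversion in the circle through $\omega_1$ centered at the
coordinate $t_1$ of the vector $y=\sigma x$. Applying $r_3$ to
\eqref{eq:relation} gives $\nu\,\sigma p+\bar\nu p=q_0+q_1$. Since
$w_y(\sigma o)=1$ and $w_y(v_0)=w_y(v_1)=\bar\zeta$, we get
$w_y(o)=(2\bar\zeta-\nu)/\bar\nu=3-2\zeta$. On $\mathcal L$, the function
$\langle y,\cdot\rangle/\langle x,\cdot\rangle$ is a constant multiple of
$\omega-t_1$. Evaluating it at $p$ and $q_0+q_1$, we find
\[
i-t_1=\zeta^2(3-2\zeta)(\omega_1-t_1).
\]
Now $1-3\zeta^2+2\zeta^3=(1-\zeta)^2(1+2\zeta)$ and
$\omega_1-i=\frac23ic\bar\zeta(1-\zeta)(1+2\zeta)$. Hence
\[
\omega_1-t_1=\frac{2ic}{3\zeta(1-\zeta)} .
\]
Since $|1-\zeta|^2=3(c-1)/(2c)$, this number has real part
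$2P(c-3)/(9(c-1))$ and square modulus $8c^3/(27(c-1))$. This gives the formula for
$\sigma$.

In the ball model, the point $\lambda\hat x$ of $\mathcal L$ has coordinate
$\omega=i(1+\lambda)/(1-\lambda)$. If $n$ is even, then $\sigma'$ is
$(z_1,z_2)\mapsto(-z_1,-z_2)$, which acts by $\omega\mapsto-1/\omega$. If $n$ is
odd, then $\sigma'$ is $(z_1,z_2)\mapsto(-\bar z_2,-\bar z_1)$. We have
\[
\hat x=\frac{e^{i\chi}}{\sqrt2}(e^{i\theta/2},e^{-i\theta/2}),\qquad
\tan\chi=\frac{a-b}{a+b}\tan\frac{3\theta}{2}.
\]
So $\sigma'\hat x=-e^{-2i\chi}\hat x$, and $\sigma'$ is the inversion in the circle
through $i$ centered at $-\tan\chi$. Finally, \eqref{eq:ab} gives
\[
P\tan\chi=c\sin\theta\,\bigl((c+1)\cos\theta-c\bigr)\tan\frac{3\theta}2
=\frac{3(2\cos\theta+1)(2\cos\theta+3)}{16(1+\cos\theta)^2}.
\]
Thus $\tan\chi=P\delta$, and the formula for $\sigma'$ follows.
\end{proof}

\begin{lemma}\label{lem:opposite}
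The set $E\cap(-E)$ is contained in $\{-1,1\}$, and it is empty unless
$n\in\{4,6\}$.
\end{lemma}
\begin{proof}
We compute
\[
\sigma(1)=-\frac{3(4c^2+c-1)}{20c^2-3c-9}<-\frac35 .
\]
So $\sigma$ maps $[1,\infty]$ onto $[-\mu,\sigma(1)]\subset[-\mu,-\frac35]$. Since
$\delta>\frac23\kappa$, the map $\sigma'$ sends $[-\infty,-\frac35]$ into a bounded
subset of $[1,\infty)$. By Lemma \ref{lem:mirror}, we can write $E=E_-\cup E_+$,
where
\[
E_-=\{-\mu\}\cup\sigma(E_+)\subset[-\mu,\sigma(1)],\qquad
E_+=\{\sigma'(\infty)\}\cup\sigma'(E_-)\subset[1,\infty).
\]
If $n\geq7$, then $c>3$ and $\mu<1$, so $E\cap(-E)$ is empty. If $n=6$, then
$\mu=1$, so $E\cap(-E)\subset\{-1,1\}$.

If $n=5$, then to within $10^{-3}$ we have $\mu=1.157$, $\kappa=0.329$,
$\rho=0.851$ and $\delta=0.228$. As $E_+\subset[1,1+\delta]$, we obtain
\[
E\subset\{-\mu\}\cup[-0.81,-0.6]\cup[1,1.08]\cup\{1+\delta\}.
\]
This set contains no pair of opposite numbers.

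If $n=4$, then $\mu=\frac53$, $\kappa=\frac{64}{63}$, $\rho=\frac{128}{63}$ and
$\sigma(1)=-\frac{19}{21}$. We obtain first
$E_+\subset\{1\}\cup[\frac{29}{21},\frac{23}{15}]$, and then
$E_-\subset\{-\frac53\}\cup[-\frac{65}{63},-\frac{19}{21}]$. The only possible
opposite pair is $\pm1$.
\end{proof}

\subsection{The classification}

\begin{prop}\label{prop:circles}
If $n\notin\{4,6\}$, then $\Lambda$ contains no $\RR$-circle. If $n\in\{4,6\}$,
then exactly two $\RR$-circles of $\Lambda$ pass through each cusp point. The
$\RR$-circles of $\Lambda$ then form a single $W$-orbit, with dense union.
\end{prop}
\begin{proof}
The first assertion follows from Corollary \ref{cor:connected} and Lemmas
\ref{lem:line} and \ref{lem:opposite}. For $n\in\{4,6\}$, we use the well-known
rigidity of right-angled triangle groups. Let $I''=\sigma'I$. It is a complex
reflection, commutes with $I$, and sends $v_k$ to $v_{n+1-k}$. The reflection $I'$
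exchanges $o$ and $v_2$, and fixes $v_1$ and $v_3$. If $n=4$, then $I'I''$ has
order $3$. If $n=6$, then $I'$ and $I''$ both fix $x_{\ell_3}$.

So for the pairs $(I,I'')$, $(I,I')$ and $(I',I'')$, the products of the unit
polar vectors have moduli $0,1,\frac12$ if $n=4$, and $0,1,1$ if $n=6$. As one
product vanishes, we can rescale the vectors to make the other two real and
negative. Their real span then has signature $(2,1)$. On the corresponding real
plane, $\langle I,I',I''\rangle$ acts as the reflection group of a $(2,3,\infty)$
or $(2,\infty,\infty)$ triangle. Its limit set is an $\RR$-circle in $\Lambda$.
(For $n=6$, the existence of such a circle is due to Acosta \cite{Ac22}.)

It follows that one of the two lines $\{\Im z=0,\ u=\pm1\}$ lies in $\Lambda$.
They are exchanged by $g$, so both do, and by the two lemmas there are no others
through $x$. The union of their translates is dense because it contains all the
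cusp points.
\end{proof}

\section{Links in the limit set}\label{sec:links}

A \emph{crown link} is a link in $\Sm$ made of finitely many chords and arcs of
the binding. We show that every link type is represented by a crown link, and
then we move crown links into $\Lambda$.

\subsection{Every link lies in the crown}

Identify $\DD$ with the upper half-plane, in such a way that $\infty$ is not an
end of an axis. The axes become semicircles. We say that a chord \emph{covers}
the real points lying strictly between its ends. Let $J$ be a short open interval
of the binding.

In the Klein model, an axis with ends $e^{i\alpha}$ and $e^{i\alpha'}$ has
direction $(\alpha+\alpha')/2\pm\pi/2$. So the chords with ends in $J$ lie in
pages close to some page $\psi_0$ if they are oriented to the right, and close to
the opposite page otherwise. We call them \emph{north} and \emph{south} chords.
Identify $\Sm-\{\infty\}$ with $\RR^3$ so that, for $|\psi|\leq\pi/4$, the
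directions $\psi_0+\psi$ and $\psi_0+\psi+\pi$ at the point $s+ir$ have coordinates
\[
(s,r,r\tan\psi)\qquad\text{and}\qquad(s,-r,-r\tan\psi).
\]
We call $\tan\psi$ the \emph{slope}. If $J$ is short enough, the chords with ends
in $J$ have slopes in $(-\frac12,\frac12)$, and the slope is an increasing
function of each end.

We draw diagrams by forgetting the third coordinate. Chords appear as
semicircles on the two sides of the binding, and two of them cross exactly when
they are on the same side and their ends alternate. By Lemma \ref{lem:axes}(3),
applied to vertical rays,
\begin{equation}\label{eq:cover}
\text{every point of $J$ is covered by arbitrarily short chords on either side.}
\end{equation}

A \emph{chain} is a sequence of chords $\gamma_1,\dots,\gamma_m$ whose ends
$l_i<r_i$ lie in $J$ and satisfy
\[
l_1<l_2<r_1<l_3<r_2<\dots<l_m<r_{m-1}<r_m .
\]
The next lemma will allow us to remove the crossings of a chain.

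\begin{lemma}\label{lem:room}
For each $i$ such that $\gamma_i$ and $\gamma_{i+1}$ are on the same side, there
is a chord $\gamma_i'$ on the other side that covers $[l_{i+1},r_i]$. The closed
intervals spanned by the $\gamma_i'$ are pairwise disjoint and contain no other
ends of chords of the chain.
\end{lemma}
\begin{proof}
We work with the axes in the half-plane. At the crossing of $\gamma_i$ and
$\gamma_{i+1}$, the sector facing $[l_{i+1},r_i]$ contains a medial triangle, by
Lemma \ref{lem:axes}(1). Let $\gamma_i'$ be the axis of its third side. It has one
end in $(l_i,l_{i+1})$ and the other in $(r_i,r_{i+1})$. Its orientation is
opposite to that of $\gamma_i$, since the triangle is cyclically oriented.

The axes crossing a given $\gamma_j$ come in consecutive pairs, each pair bounding
a medial triangle just below $\gamma_j$. By Lemma \ref{lem:axes}(2), axes from
different pairs do not meet below $\gamma_j$. So the ends of different pairs span
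disjoint subintervals of $(l_j,r_j)$. The axes $\gamma_{j-1}$ and $\gamma_{j+1}$
are disjoint, so they belong to different pairs. Their partners are
$\gamma_{j-1}'$ and $\gamma_j'$, when these are defined. The lemma follows.
\end{proof}

\begin{prop}\label{prop:crownlink}
Every tame link in $\Sm$ is isotopic to a crown link that meets the binding only
in $J$.
\end{prop}
\begin{proof}
Call \emph{auxiliary arc} any north semicircle with ends in $J$ and slope in
$(\frac12,1)$. We consider links made of finitely many disjoint closed intervals
of $J$, called \emph{feet}, joined at their ends by chords and by auxiliary arcs
of distinct slopes. Every tame link has an arc presentation \cite{Cr}: it can be
placed in finitely many pages, with one simple arc in each. By moving the pages
together and widening each point on the binding into a foot, we put the link in
the above form. It remains to remove the auxiliary arcs one at a time.

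Let $\alpha$ be the auxiliary arc of greatest slope. Replacing part of a foot by
the chord spanning it is an isotopy, so we may assume that $\alpha$ ends on two
different feet. Together with them, it forms an arc $\alpha^+$ that passes over at
each of its crossings. The link type does not change if we replace $\alpha^+$ by
any arc with the same ends that is simple in the diagram and passes over the rest
of the link. We will use an arc that follows the binding, except near the
remaining feet between its two ends.

\emph{Step 1: preparing the feet.} Such a foot has type NN, NS, SN or SS,
according to the sides of the semicircles at its left and right ends. We first
eliminate the type SN. By \eqref{eq:cover}, the interior of a foot of this type
contains points $t_1<t_2<t_3<t_4$ such that $t_1,t_3$ are the ends of a south
chord and $t_2,t_4$ are the ends of a north chord. Replace $(t_1,t_2)$ and
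$(t_3,t_4)$ by these two chords. This is a planar isotopy of the diagram, and it
produces three feet of types SS, NS and NN.

\emph{Step 2: two strands along a foot.} Let $[s,s']$ be a foot to be passed. We
choose a chain $\gamma_1,\dots,\gamma_m$ in a small neighborhood of it such that:
\begin{itemize}
\item $l_1<s<l_2$ and $r_{m-1}<s'<r_m$;
\item $\gamma_1$ is on the side opposite to the semicircle ending at $s$, and
$\gamma_m$ is on the side opposite to the semicircle ending at $s'$;
\item $\gamma_1,\gamma_2$ are on opposite sides, and so are
$\gamma_{m-1},\gamma_m$, while $\gamma_2,\gamma_3$ are on the same side.
\end{itemize}
To do so, use \eqref{eq:cover} to choose $\gamma_1,\gamma_2,\gamma_3$ and then
$\gamma_m,\gamma_{m-1}$, each much shorter than the previous one. Complete the
chain by a minimal cover of $[r_3,l_{m-1}]$ by still shorter chords.

Take the union of the $\gamma_i$ and of the intervals $[s,l_2]$,
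$[r_{i-1},l_{i+1}]$ for $1<i<m$, and $[r_{m-1},s']$. It consists of two disjoint
strands running from left to right. They cross exactly where two consecutive
chords are on the same side, and they cross nothing else. The slope of
$\gamma_{i+1}$ is greater than that of $\gamma_i$. So $\gamma_{i+1}$ is on top at a
north crossing, and $\gamma_i$ is on top at a south crossing. In both cases, the
strand on top is the one that passes from the south of the other to its north.

\emph{Step 3: removing crossings.} Suppose that $\gamma_i$ and $\gamma_{i+1}$
cross, so that $2\leq i\leq m-2$. Let $l'<r'$ be the ends of the chord $\gamma_i'$
of Lemma \ref{lem:room}. Delete $(l',l_{i+1})$ and $(r_i,r')$, and add $\gamma_i'$
and $[l_{i+1},r_i]$. One strand now follows $\gamma_i$, goes back along
$[l_{i+1},r_i]$, and follows $\gamma_{i+1}$. It has an empty curl. The other strand
passes on the opposite side along $\gamma_i'$. Up to a first Reidemeister move, we
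have replaced the crossing by two parallel arcs running from left to right. By
Lemma \ref{lem:room}, these operations are independent of each other.

If the foot has type NN or SS, remove all the crossings. If it has type NS, remove
all of them except that of $\gamma_2$ and $\gamma_3$. In each case, by the choice
of the sides of $\gamma_1$ and $\gamma_m$, one strand joins $s$ to $s'$ and the
other joins $l_1$ to $r_m$. The first lies in the disk with diameter $[s,s']$, so
up to curls it is planar isotopic to the foot. The second either does not cross
the first, or crosses it once, from south to north, and so passes over it.

Do this at every foot to be passed, and join the second strands by intervals of
the binding. This gives the required replacement for $\alpha^+$. The new link is
isotopic to the old one and has one auxiliary arc fewer.
\end{proof}

\subsection{Every link lies in the limit set}

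The map $\Phi$ is not injective on any arc of the binding, so we cannot just take
the image of a crown link. We use Bing's shrinking argument \cite{Bi,Da}, keeping
the link in the crown at each stage.

\begin{lemma}\label{lem:shrink}
Let $L$ be a crown link and let $\varepsilon>0$. There is an
orientation-preserving homeomorphism $k$ of $\Sm$ such that $k(L)$ is a crown
link, $\Phi\circ k$ is uniformly $\varepsilon$-close to $\Phi$, and
$k^{-1}(\gamma)$ has diameter less than $\varepsilon$ for every chord $\gamma$.
\end{lemma}
\begin{proof}
Call a chord \emph{large} if its diameter is at least $\varepsilon/2$. A large
chord not contained in $L$ can meet $L$ only at interior points of its binding
arcs. Near each such point, push $L$ across a half-disk onto a very short chord
covering it. This gives a homeomorphism $k_1$, as close to the identity as we
wish, such that $L_1=k_1(L)$ is a crown link that contains or misses each large
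chord.

Let $\gamma$ be a large chord. Choose a chart $(s,y)\in\RR\times\RR^2$ around it
in which $\gamma=[0,1]\times\{0\}$ and $L_1$ is empty or is the first axis. Let $d$
be the distance to $\gamma$ in this chart, and let $N$ be a large integer. Choose
$d_0>0$ so small that the other chords meeting $\{d\leq d_0\}$ lie in the chart and
have diameter less than $1/N$. Then choose $d_0>d_1>\dots>d_N>0$ so that no chord
meets both $\{d\leq d_{j+1}\}$ and $\{d\geq d_j\}$. Let $\lambda$ be the piecewise
affine function with $\lambda(d_j)=1-j/N$ that is constant outside $[d_N,d_0]$. The
function $\lambda(d)$ varies by at most $2/N$ on each chord. Consider
\[
(s,y)\longmapsto\Bigl(\tfrac1Ns+\bigl(1-\tfrac1N\bigr)
\min\bigl(s,\,d+\lambda(d)\bigr),\ y\Bigr).
\]
The first coordinate is strictly increasing in $s$, and the map is the identity
where $d\geq d_0$. So it is a homeomorphism, and it preserves $L_1$. Every chord
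meeting its support, including $\gamma$, has an image of diameter at most $4/N$
in the chart.

Doing this in disjoint thin neighborhoods of the large chords gives a
homeomorphism $k_2$ that preserves $L_1$ and sends each chord to a set of diameter
less than $\varepsilon/2$. Since $\Phi$ is constant on chords, $\Phi\circ k_2^{-1}$
is as close to $\Phi$ as we wish. Take $k=k_2^{-1}\circ k_1$.
\end{proof}

\begin{prop}\label{prop:links}
Let $\mathcal U\subset S^3$ be an open set meeting $\Lambda$. Every tame link is
carried into $\Lambda\cap\mathcal U$ by an orientation-preserving homeomorphism of
$S^3$.
\end{prop}
\begin{proof}
Choose $J$ with $\phi(J)\subset\mathcal U$, and let $L$ be a crown link meeting the
binding only in $J$. Then $\Phi(L)\subset\mathcal U$. Consider the maps
$\Phi\circ h$, where $h$ is an orientation-preserving homeomorphism of $\Sm$ such
that $h(L)$ is a crown link. Let $\mathcal E$ be their closure for the uniform
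distance. It is a complete metric space. Each of its elements is onto, has the
same degree as $\Phi$, and sends $L$ into $\Lambda$.

For each $j$, the elements of $\mathcal E$ whose fibers all have diameter less
than $1/j$ form an open set. This set is dense. Indeed, apply Lemma
\ref{lem:shrink} to $h(L)$ with $\varepsilon$ small. Then $\Phi\circ k\circ h$ is
close to $\Phi\circ h$, and its fibers are small by the uniform continuity of
$h^{-1}$. By Baire's theorem, $\mathcal E$ contains homeomorphisms
$H:\Sm\to S^3$ arbitrarily close to $\Phi$. For such an $H$, we have
$H(L)\subset\Lambda\cap\mathcal U$.

Orient $\Sm$ so that $\Phi$ has degree one. Then $H(L)$ is a tame link of the same
type as $L$, and this type is arbitrary by Proposition \ref{prop:crownlink}.
\end{proof}

\subsection{The fundamental group of \texorpdfstring{$\Omega$}{Omega} is free of
infinite rank}

\begin{prop}\label{prop:free}
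The set $\Omega$ is connected, and $\pi_1(\Omega)$ is free of countably infinite
rank.
\end{prop}
\begin{proof}
By Proposition \ref{prop:crown}, $\Omega$ is homeomorphic to $\Sm-\mathcal C$.
This is the complement in $\DD\times S^1$ of a locally finite family of disjoint
horizontal segments, and a standard Morse-theoretic argument applies. Let $N_r$
be the part of $\Sm-\mathcal C$ over the disk $|\xi|\leq r$. For $r$ small, it is
a solid torus.

The function $|\xi|^2$ has exactly one critical point on each segment, a
nondegenerate minimum, and finitely many of these lie below any level $r^2<1$. If
$[r,r']$ contains no critical radius, then $N_r\subset N_{r'}$ is a homotopy
equivalence. Passing a critical radius amounts to gluing, for each new segment, a
ball with an unknotted arc removed, along a disk. Each such gluing adds a free
factor $\ZZ$ to the fundamental group. Hence $\Omega$ is connected, and
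$\pi_1(\Omega)$ is freely generated by a circle fiber and one meridian for each
axis.
\end{proof}

Theorem \ref{thm:main} follows from Corollary \ref{cor:connected} and
Propositions \ref{prop:circles}, \ref{prop:links} and \ref{prop:free}.

\end{document}
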